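\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\par\medskip\noindent{\it Claim: #1}\par\medskip}

\begin{document}

\begin{center}
\large IDEALS OF THE CROSSED PRODUCT BY A PARTIAL ENDOMORPHISM:\\
A SHORT PROOF
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a compact Hausdorff space, $U\subseteq X$ an open set and
$\sigma:U\to X$ a local homeomorphism. Exel and Royer associated to these data
a $C^*$-algebra $\OO(X,\alpha,L)$ and studied its ideals. We give a short proof
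of their results, starting from the definition of the algebra.

The first section provides a finite decomposition $1=\sum w_iw_i^*$ and its main
consequence: the elements of an ideal $I$ which are fixed by the gauge action lie
in the ideal generated by $I\cap C(X)$.

In the second section we deduce that the gauge-invariant ideals correspond to the
open $\sigma,\sigma^{-1}$-invariant subsets of $X$.

In the third section the theorems on topologically free systems are reduced to
this correspondence by an orthogonality argument.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

In \cite{ER}, R.~Exel and D.~Royer defined the crossed product by a partial
endomorphism, motivated by the Cuntz--Krieger algebras for infinite matrices of
\cite{EL}. They studied in detail the algebra $\OO=\OO(X,\alpha,L)$ of a local
homeomorphism $\sigma$ from an open subset $U$ of a compact Hausdorff space $X$
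into $X$. Their main theorem \cite[3.9]{ER} puts the gauge-invariant ideals of
$\OO$ in bijection with the open $\sigma,\sigma^{-1}$-invariant subsets of $X$.
It has two companions. If $(X,\sigma)$ is topologically free, then no nonzero
ideal meets $C(X)$ trivially \cite[4.6]{ER}. If all closed invariant subsystems
are topologically free, then the bijection accounts for all ideals
\cite[4.8]{ER}. We prove these three statements, as Theorems \ref{main} and
\ref{last}, under the original hypotheses. In particular $X$ need not be
metrizable, and $\sigma$ need not be surjective or finite-to-one.

The proof in \cite{ER} rests on an analysis of the fixed point algebra of the
gauge action, on the identification of quotients of $\OO$ with algebras of
restricted systems, and on several pointwise estimates. Two other routes are now
available, both within more general theories. The first regards $\OO$ as the
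algebra of a $C^*$-correspondence or of a topological graph and applies the work
of T.~Katsura (\cite[8.6]{Ka1}, \cite{Ka2}). The shortest proof known to us of
the underlying gauge-invariant uniqueness theorem is due to E.~Kakariadis
\cite{Kak}; see also A.~Frei \cite{Fr}. It uses a Fock representation and a limit
argument with approximate units. To classify ideals one must then apply the
uniqueness theorem to quotient correspondences. The second route identifies $\OO$
with the algebra of a groupoid. See \cite[3.9]{BCS} for everywhere defined maps,
where a gauge-invariant uniqueness theorem is again invoked, and
\cite[1.12]{CN} and \cite{WW} for graded groupoids, where inner exactness or
amenability enters. Topological freeness is treated in greater generality in
\cite{CKO} and \cite{BKL}.

Our proof is based on one observation. Given a compact set $C\subseteq U$, a
partition of unity on $X$ yields an exact identity
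\[
1=w_0w_0^*+w_1w_1^*+\cdots+w_rw_r^*,
\]
where $w_1,\dots,w_r$ are generators of degree one and $w_0$ is a function
vanishing on $C$. We filter the fixed point algebra by the supports of the
generators as well as by the length of words. Compression by any $w_i$ then
lowers the length, and a very short induction applies to an arbitrary ideal of
$\OO$. Thus we need no uniqueness theorem, quotient system, Fock module,
approximate unit or groupoid. The topologically free case follows from the
gauge-invariant one, with no norm estimate. We quote only textbook facts:
partitions of unity, Baire's theorem, extension of states, the GNS construction,
and the isometry of injective $*$-homomorphisms.

Several ingredients are borrowed. Lowering the length by compression is the idea
of \cite[2.7]{ER}, and it is also used in \cite{Kak}. Lemma \ref{unit} a) is
contained in \cite[2.3]{ER}, and Proposition \ref{invariant} is \cite[3.4]{ER},
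with essentially the same proofs. For covering maps the identity above, without
$w_0$, goes back to \cite{EV}, and $w_0$ plays the part of the sources in graph
algebras (compare \cite{RSY}). The representation on $\ell^2(X)$ is the familiar
orbit representation (see \cite{BKL}). States extending point evaluations occur
in \cite[Section 4]{ER}, and our way of using them follows R.~Archbold and
J.~Spielberg \cite{AS}. Comparing an ideal with the smallest gauge-invariant
ideal containing it comes from \cite{HR}; see also \cite{BCS}. Our contribution
is the use of $w_0$ together with the filtration by supports, and the resulting
shortening of the whole argument.

\section{The algebra of a partially defined local homeomorphism}

In this section we recall the definition of $\OO$, represent it on $\ell^2(X)$,
and prove the proposition on which the rest of the paper depends. Throughout,
$X$ is compact Hausdorff, $U\subseteq X$ is open and $\sigma:U\to X$ is a local
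homeomorphism. Ideals are closed and two-sided, and $\gen{S}$ is the ideal of
$\OO$ generated by a set $S$. If $V\subseteq X$ is open, functions in $C_0(V)$
are extended by zero to $X$.

\subsection{Definitions and a partition of unity}

For $a\in C(X)$ and $f\in C_c(U)$ put
\[
\alpha(a)=a\circ\sigma,\qquad L(f)(y)=\sum_{x\in\sigma^{-1}(y)}f(x).
\]
If $f$ is supported in an open set $W$ which $\sigma$ maps homeomorphically onto
an open set, then $L(f)=f\circ(\sigma|_W)^{-1}\in C_c(\sigma(W))$. By a partition
of unity, $L(f)\in C(X)$ for all $f\in C_c(U)$.

Let $M$ be the Hilbert $C(X)$-module obtained by completing $C_c(U)$, with right
action $f\cdot a=f\alpha(a)$ and inner product $\gen{f,g}=L(\bar fg)$. Let
$\varphi$ be the left action of $C(X)$ on $M$ by multiplication. Note that
$\ker\varphi$ consists of the functions vanishing on $U$. The Toeplitz algebra
$\TT$ is the universal $C^*$-algebra generated by a $*$-homomorphic image of
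$C(X)$ and a linear image $s(M)$ of $M$, subject to
\begin{equation}\label{rel}
a\,s(f)=s(af),\qquad s(f)\,a=s(f\alpha(a)),\qquad s(f)^*s(g)=L(\bar fg)
\end{equation}
for $a\in C(X)$ and $f,g\in C_c(U)$, and to the same relations on the completion
$M$. The constant function $1$ is the unit of $\TT$. A \emph{redundancy} is a
pair $(a,k)$, with $a\in C(X)$ and $k$ in the closed span of $s(M)s(M)^*$, such
that $(a-k)s(M)=0$.

\begin{definition}[\cite{ER}]
$\OO=\OO(X,\alpha,L)$ is the quotient of $\TT$ by the ideal generated by the
differences $a-k$, where $(a,k)$ is a redundancy such that $a\ker\varphi=0$ and
$\varphi(a)$ is a compact operator on the Hilbert module $M$.
\end{definition}

We keep the notation $a$ and $s(f)$ for the images in $\OO$. Call $u\in C_c(U)$
\emph{small} if $u\geq0$ and $\sigma$ is injective on $\supp(u)$. For each
$x\in U$ there is a small $u$ with $u(x)=1$.

\begin{proposition}\label{orbit}
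There is a representation $\pi$ of $\OO$ on $\ell^2(X)$ such that
\[
\pi(a)\delta_y=a(y)\delta_y,\qquad
\pi(s(f))\delta_y=\sum_{x\in\sigma^{-1}(y)}f(x)\delta_x .
\]
In particular $C(X)$ embeds in $\OO$.
\end{proposition}

\begin{proof}
For fixed $f$ the sums on the right are mutually orthogonal, with squared norms
$L(|f|^2)(y)$. So they define an operator of norm $\|f\|_M$, whose adjoint sends
$\delta_x$ to $\overline{f(x)}\delta_{\sigma(x)}$ if $x\in U$ and to $0$
otherwise. The relations \eqref{rel} follow by evaluation on basis vectors, and
we get a representation $\pi$ of $\TT$. Let $(a,k)$ be a redundancy with
$a\ker\varphi=0$. We must show that $\pi(a-k)\delta_x=0$ for all $x$.

If $x\in U$, take a small $u$ with $u(x)=1$. Then
$\delta_x=\pi(s(u))\delta_{\sigma(x)}$, and this vector is annihilated by
$\pi(a-k)$.

If $x\notin U$, then $\pi(k)\delta_x=0$, so we need $a(x)=0$. The function
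$d(y)=(\pi(k)\delta_y,\delta_y)$ lies in $C_0(U)$, because it depends linearly
and contractively on $k$ and equals $f\bar g$ for $k=s(f)s(g)^*$. By the first
case $d=a$ on $U$. Hence $a-d\in\ker\varphi$, so $a(a-d)=0$, and $a(x)^2=0$.
\end{proof}

\begin{lemma}\label{unit}
a) If $u$ is small, then $s(u)s(u)^*=u^2$ in $\OO$.

b) Let $C\subseteq U$ be compact. There are $w_0\in C(X)$ vanishing on $C$ and
$w_1,\dots,w_r\in s(C_c(U))$ such that $\sum_{i=0}^rw_iw_i^*=1$ in $\OO$.
\end{lemma}

\begin{proof}
a) Since $\sigma$ is injective on $\supp(u)$, we have $u\,\alpha(L(uf))=u^2f$ for
all $f\in C_c(U)$. This says that $\varphi(u^2)$ is the rank one operator
$m\mapsto u\cdot\gen{u,m}$, and that $(u^2,s(u)s(u)^*)$ is a redundancy. Also
$u^2\ker\varphi=0$.

b) Cover $C$ by open sets $W_1,\dots,W_r\subseteq U$ on which $\sigma$ is
injective, and put $W_0=X\setminus C$. Choose $u_i\geq0$ in $C(X)$ with
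$\supp(u_i)\subseteq W_i$ and $\sum_{i=0}^ru_i^2=1$. Take $w_0=u_0$ and
$w_i=s(u_i)$ for $i\geq1$, and apply a).
\end{proof}

\subsection{The gauge action and its fixed points}

A \emph{word} of type $(i,j)$, where $i,j\geq0$, is an element of $\OO$ of the
form
\begin{equation}\label{word}
s(f_1)\cdots s(f_i)\,a\,s(g_j)^*\cdots s(g_1)^*,\qquad
a\in C(X),\quad f_p,g_q\in C_c(U).
\end{equation}
The product of two words is a word: use $s(g)^*c\,s(f)=L(\bar gcf)$ as long as
possible, and absorb the resulting function into a neighbouring factor. Thus the
words span a dense $*$-subalgebra of $\OO$. This procedure does not enlarge the
supports of the $f_p$ and $g_q$, and from types $(i,i)$ and $(j,j)$ it produces
type $(l,l)$ with $l=\max\{i,j\}$.

For $z\in S^1$ the formulas $\theta_z(a)=a$ and $\theta_z(s(f))=zs(f)$ define an
automorphism of $\TT$. It fixes both entries of each redundancy, and so passes to
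$\OO$. This is the \emph{gauge action}. It multiplies a word of type $(i,j)$ by
$z^{i-j}$. Hence $z\mapsto\theta_z(b)$ is continuous for each $b\in\OO$, and
\[
E(b)=\int_{S^1}\theta_z(b)\,dz
\]
belongs to the closed span $K$ of the words of types $(i,i)$, $i\geq0$. So $K$
is the fixed point algebra.

For a compact set $C\subseteq U$, let $F_n(C)$ be the closed span of the words
\eqref{word} with $i=j\leq n$ and all $f_p,g_q$ supported in $C$. By the above,
these are $C^*$-subalgebras containing $F_0(C)=C(X)$. They increase with $n$ and
$C$, and their union is dense in $K$.

\begin{proposition}\label{core}
For every ideal $I$ of $\OO$ we have $I\cap K\subseteq\gen{I\cap C(X)}$.
\end{proposition}

\begin{proof}
Put $J=\gen{I\cap C(X)}\subseteq I$. Fix a compact set $C\subseteq U$, write
$F_n=F_n(C)$, and take $w_0,\dots,w_r$ from Lemma \ref{unit} b).

\claim{$w_i^*F_nw_i\subseteq F_{n-1}$ for all $n\geq1$ and $0\leq i\leq r$.}

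Indeed, $F_n$ is the closed span of $C(X)$ and of elements $s(f)\,c\,s(g)^*$,
with $c\in F_{n-1}$ and $f,g$ supported in $C$. By \eqref{rel},
$w_i^*C(X)w_i\subseteq C(X)$. Moreover $w_i^*s(f)$ and $s(g)^*w_i$ lie in $C(X)$:
this is \eqref{rel} for $i\geq1$, and both are zero for $i=0$. The claim follows.

\medskip
We now show by induction that $I\cap F_n\subseteq J$, the case $n=0$ being the
definition of $J$. If $n\geq1$ and $b\in I\cap F_n$, then
\[
(w_i^*b)(w_i^*b)^*=w_i^*bb^*w_i\in I\cap F_{n-1}\subseteq J .
\]
Therefore $w_i^*b\in J$ for every $i$, and $b=\sum_iw_i(w_i^*b)\in J$.

So the quotient map $\OO/J\to\OO/I$ is injective, hence isometric, on the image
of each $F_n(C)$. By density $\|b+J\|=\|b+I\|$ for all $b\in K$, which gives
$I\cap K\subseteq J$.
\end{proof}

\section{Gauge-invariant ideals and invariant open sets}

Here we determine which ideals of $C(X)$ are intersections of $C(X)$ with ideals
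of $\OO$, and then prove the main theorem. An ideal $I$ of $\OO$ is
\emph{gauge-invariant} if $\theta_z(I)\subseteq I$ for all $z\in S^1$.

\begin{definition}
A set $V\subseteq X$ is $\sigma,\sigma^{-1}$-invariant, or simply invariant, if
for every $x\in U$ the conditions $x\in V$ and $\sigma(x)\in V$ are equivalent.
\end{definition}

The complement of an invariant set is invariant.

\begin{proposition}\label{invariant}
If $I$ is an ideal of $\OO$ and $I\cap C(X)=C_0(V)$, then the open set $V$ is
invariant.
\end{proposition}

\begin{proof}
Let $x\in U$, let $u$ be small with $u(x)=1$, and let $0\leq a\in C_0(V)$. The
function $u\alpha(a)$ is small, so \eqref{rel} and Lemma \ref{unit} a) give
\[
s(u)^*a\,s(u)=L(u^2a),\qquad s(u)\,a^2s(u)^*=(u\alpha(a))^2 .
\]
Both elements thus lie in $I\cap C(X)=C_0(V)$. The first has the value $a(x)$ at
$\sigma(x)$, so $x\in V$ implies $\sigma(x)\in V$. The second has the value
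$a(\sigma(x))^2$ at $x$, which gives the converse.
\end{proof}

\begin{proposition}\label{onto}
If $V$ is open and invariant, then $\gen{C_0(V)}\cap C(X)=C_0(V)$.
\end{proposition}

\begin{proof}
Since $X\setminus V$ is invariant, $\ell^2(X\setminus V)$ reduces the
representation $\pi$ of Proposition \ref{orbit}. The kernel of this
subrepresentation is an ideal meeting $C(X)$ in $C_0(V)$, and so it contains
$\gen{C_0(V)}$. This proves one inclusion, and the other is trivial.
\end{proof}

\begin{theorem}\label{main}
Every gauge-invariant ideal $I$ of $\OO$ satisfies $I=\gen{I\cap C(X)}$; in
particular $I\cap C(X)\neq0$ if $I\neq0$. The map $V\mapsto\gen{C_0(V)}$ is a
bijection from the open $\sigma,\sigma^{-1}$-invariant subsets of $X$ onto the
gauge-invariant ideals of $\OO$. Its inverse sends $I$ to the open set $V$ with
$I\cap C(X)=C_0(V)$.
\end{theorem}

\begin{proof}
Let $I$ be gauge-invariant, $J=\gen{I\cap C(X)}$ and $b\in I$. Then
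$E(b^*b)\in I\cap K\subseteq J$ by Proposition \ref{core}. So the continuous
function $z\mapsto\theta_z(b^*b)+J$, whose values are positive elements of
$\OO/J$, has integral zero. It therefore vanishes identically, and $z=1$ gives
$b\in J$. Hence $I=J$.

Each $\gen{C_0(V)}$ is gauge-invariant, being generated by fixed elements. The
map $V\mapsto\gen{C_0(V)}$ is surjective by the first paragraph and Proposition
\ref{invariant}. By Proposition \ref{onto} it is injective, with the stated
inverse.
\end{proof}

\section{Topologically free systems}

In this section we remove the assumption of gauge invariance when the dynamics is
topologically free. For distinct $i,j\geq0$, let $V^{i,j}$ be the set of points
at which $\sigma^i$ and $\sigma^j$ are both defined and agree. A point lying in
no $V^{i,j}$ will be called \emph{aperiodic}. This includes every point whose
forward orbit leaves $U$.

\begin{definition}
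Let $Y\subseteq X$ be closed and invariant. The system $(Y,\sigma|_{U\cap Y})$ is
topologically free if the closure of each $V^{i,j}\cap Y$ has empty interior in
$Y$.
\end{definition}

In this case the aperiodic points of $Y$ are dense in $Y$, by Baire's theorem.

\subsection{States at aperiodic points}

\begin{lemma}\label{state}
Let $x\in X$ be aperiodic, and let $\omega$ be a state of $\OO$ with
$\omega(a)=a(x)$ for all $a\in C(X)$. Then $\omega\circ\theta_z=\omega$ for all
$z\in S^1$.
\end{lemma}

\begin{proof}
Let $\OO$ act on the GNS space $H$ of $\omega$, with cyclic vector $\xi$. The
eigenspaces
\[
H_y=\{\eta\in H:\ a\eta=a(y)\eta\text{ for all }a\in C(X)\},\qquad y\in X,
\]
are mutually orthogonal. We have $\xi\in H_x$, because
$\|(a-a(x))\xi\|^2=\omega(|a-a(x)|^2)=0$.

\claim{Let $f\in C_c(U)$ and $\eta\in H_y$. Then $s(f)^*\eta\in H_{\sigma(y)}$ if
$y\in U$, and $s(f)^*\eta=0$ otherwise.}

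Choose $e\in C_c(U)$ equal to $1$ on $\supp(f)$. Then $s(f)=f\,s(e)$, so
$s(f)^*\eta=\overline{f(y)}\,s(e)^*\eta$. Thus $s(f)^*\eta=0$ whenever $f(y)=0$,
and in particular when $y\notin U$. If $y\in U$ and $a\in C(X)$ vanishes at
$\sigma(y)$, then $f\alpha(\bar a)$ vanishes at $y$, and therefore
$a\,s(f)^*\eta=s(f\alpha(\bar a))^*\eta=0$. This proves the claim.

\medskip
The value of $\omega$ on a word \eqref{word} with $i\neq j$ is
\[
\bigl(a\,s(g_j)^*\cdots s(g_1)^*\xi,\ s(f_i)^*\cdots s(f_1)^*\xi\bigr).
\]
By the claim, either one of these two vectors is zero, or $\sigma^j(x)$ and
$\sigma^i(x)$ are both defined and the vectors lie in $H_{\sigma^j(x)}$ and
$H_{\sigma^i(x)}$. These spaces are orthogonal, as $x$ is aperiodic. So $\omega$
vanishes on all words with $i\neq j$, while $\theta_z$ fixes the other words.
\end{proof}

\subsection{The ideals of a topologically free system}

\begin{proposition}\label{free}
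Let $I$ be an ideal of $\OO$, let $I\cap C(X)=C_0(V)$ and put $Y=X\setminus V$.
If $(Y,\sigma|_{U\cap Y})$ is topologically free, then $I=\gen{C_0(V)}$.
\end{proposition}

\begin{proof}
Let $I'$ be the closed span of the ideals $\theta_z(I)$, $z\in S^1$. It is a
gauge-invariant ideal containing $I$.

Let $x\in Y$ be aperiodic. Evaluation at $x$ is a state of the unital subalgebra
$C(X)/C_0(V)$ of $\OO/I$. Extending it to $\OO/I$, we get a state $\omega$ of
$\OO$ which vanishes on $I$ and restricts to evaluation at $x$ on $C(X)$. By
Lemma \ref{state}, $\omega$ vanishes on $I'$. Hence every function in
$I'\cap C(X)$ vanishes at $x$.

Such points $x$ are dense in $Y$, so $I'\cap C(X)\subseteq C_0(V)$. By Theorem
\ref{main},
\[
I\subseteq I'=\gen{I'\cap C(X)}\subseteq\gen{C_0(V)}\subseteq I.\qedhere
\]
\end{proof}

\begin{theorem}\label{last}
a) If $(X,\sigma)$ is topologically free, then $I\cap C(X)\neq0$ for every
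nonzero ideal $I$ of $\OO$.

b) If $(Y,\sigma|_{U\cap Y})$ is topologically free for every closed invariant
set $Y\subseteq X$, then $V\mapsto\gen{C_0(V)}$ is a bijection from the open
$\sigma,\sigma^{-1}$-invariant subsets of $X$ onto the set of all ideals of
$\OO$.
\end{theorem}

\begin{proof}
Part a) is the case $V=\emptyset$ of Proposition \ref{free}. Under the hypothesis
of b), Propositions \ref{invariant} and \ref{free} show that every ideal has the
form $\gen{C_0(V)}$ and so is gauge-invariant. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
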